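\documentclass{amsart}

\usepackage{mathptmx}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\board}{\mathcal{G}}
\newcommand{\const}{\mathrm{H}}
\newcommand{\cVert}{\mathrm{V}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\homspace}{\Hom(\board,\const)}
\newcommand{\neig}{\mathrm{N}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rJ}{\mathrm{J}}

\begin{document}

\title{Spatial mixing in homomorphism spaces by induction on distance}
\author{Claude}
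\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\board$ be a graph of bounded degree and $\const$ a finite graph. Brice\~no and Pavlov proved that $\homspace$ carries Gibbs specifications with weak spatial mixing at any prescribed exponential rate when $\const$ is dismantlable, and with strong spatial mixing at any prescribed rate when $\homspace$ has the unique maximal configuration property, as it does for chordal/tree decomposable $\const$. We give a short proof of these results and of the whole hierarchy of implications to which they belong. Both mixing statements come from one induction on distance, which uses neither couplings nor percolation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A spin system with hard constraints can be described by a countable graph $\board$ of sites and a finite graph $\const$ of spins, its allowed states being the homomorphisms from $\board$ to $\const$. Such a system has \emph{weak spatial mixing (WSM)} if the influence of a boundary condition fades with the distance to the boundary. It has \emph{strong spatial mixing (SSM)} if the effect of changing part of a boundary condition fades with the distance to that part, however close the rest of the boundary may be. The first property rules out phase transitions, and the second underlies many counting and sampling algorithms.

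Brightwell and Winkler \cite{BW} proved that $\const$ is \emph{dismantlable} exactly when, on each $\board$ of bounded degree, some choice of weights gives a unique Gibbs measure. Dyer, Jerrum and Vigoda \cite{DJV} obtained a counterpart for the Glauber dynamics. In \cite{BP}, Brice\~no and Pavlov upgraded uniqueness to WSM with arbitrarily high exponential rate. They also introduced the \emph{unique maximal configuration (UMC) property}, showed that it gives SSM with arbitrarily high rate, and verified it for \emph{chordal/tree decomposable} graphs. These results, together with their relation to gluing properties such as the \emph{topological strong spatial mixing} of \cite{Br}, make up \cite[Theorem 7.1]{BP}. Brice\~no, Bulatov, Dalmau and Larose \cite{BBDL} later carried the theory of \cite{BW} over to relational structures, relating mixing properties to dismantlings of $\const^2$.

The proofs of WSM and SSM in \cite{BP} are two separate arguments on the model of \cite[Theorem 7.2]{BW}. Each invokes the disagreement coupling of van den Berg and Maes \cite{BM}, proves a large deviation bound for the spins along a path, and sums over all paths.

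Here we reprove \cite[Theorem 7.1]{BP} (see Theorem \ref{thm:main}) without any of those three steps. Say that a set of homomorphisms has a \emph{peak} $\theta$ if each of its elements can be made to agree with $\theta$ at any given site by increasing spins near that site. Dismantlability gives a peak for $\homspace$, and the UMC property turns out to say exactly that every nonempty cylinder set has a peak. A single estimate therefore serves for both WSM and SSM, and it is proved by an induction with two cases. If a configuration differs from $\theta$ at some site, then conditioning on a sphere around that site gains a small factor and loses a bounded amount of distance. If it agrees with $\theta$ everywhere, then the chain rule leads back to the first case.

Several ingredients have precedents. Recursion from a site to a surrounding sphere drives the sampling algorithm of Anand and Jerrum \cite{AJ}, and gaining a small factor for each removed defect is the mechanism of the Kirkwood--Salsburg equations \cite[Chapter 4]{Ru}. The chain rule is the usual way of reducing SSM to single sites (see \cite[Lemma 4.1]{BP}). That reduction conditions on arbitrary spins, which for a dismantlable graph can create long-range correlations. The point of our two cases is that only spins of $\theta$ are ever added to the boundary condition. On the combinatorial side, we keep from \cite{BP} the order on a chordal/tree decomposable graph and the idea of descending along disagreements; one use of this descent now gives both conditions of the UMC property. The only outside result needed for Theorem \ref{thm:main} is the classical description of chordal graphs by elimination orderings.

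Sections \ref{sec:prelim} and \ref{sec:gibbs} contain the definitions. In Section \ref{sec:peaks}, we define peaks and derive gluing and spatial mixing from them. In Section \ref{sec:umc}, we express the UMC property in terms of peaks, and in Section \ref{sec:graphs}, we construct peaks for the two families of graphs. The main theorem is assembled in Section \ref{sec:summary}, and Section \ref{sec:examples} has examples showing its limits.

\section{Definitions and preliminaries}
\label{sec:prelim}

We follow the terminology of \cite{BP}, whose results we number as in the arXiv version.

\subsection{Boards and constraint graphs}

A \emph{board} $\board$ is a countable, connected, locally finite simple graph with at least two vertices, called \emph{sites}. For a set of sites $A$, put $\neig_n(A) = \{x : \dist(x,A) \leq n\}$ and $\partial A = \neig_1(A) \setminus A$. The distance to the empty set is infinite.

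A \emph{constraint graph} $\const$ is a finite graph, possibly with loops. Its vertices are called \emph{spins} and form a set $\cVert$ of size $q$. We write $\neig(u)$ for the set of spins adjacent to $u$, which contains $u$ when $u$ has a loop. We assume that $q \geq 2$ and that $\const$ has an edge; otherwise there is at most one homomorphism from $\board$ to $\const$ and the questions considered here are trivial. Whenever $\cVert$ is linearly ordered, we identify it with $\{1,\dots,q\}$.

A spin $s$ is a \emph{safe symbol} if $\neig(s) = \cVert$. If $u \neq w$ and $\neig(u) \subseteq \neig(w)$, then sending $u$ to $w$ and fixing the other spins is a homomorphism from $\const$ to $\const - u$, called a \emph{fold}. The graph $\const$ is \emph{dismantlable} if successive folds reduce it to one vertex.

\subsection{Homomorphism spaces}

The homomorphisms from $\board$ to $\const$ are called \emph{points}, and they form the compact space $\homspace$. A \emph{configuration} with \emph{shape} $S$ is a map $\sigma: S \to \cVert$. For finite $S$, its \emph{cylinder set} $[\sigma]$ consists of the points extending $\sigma$. The empty shape is allowed, so $\homspace$ is itself a cylinder set. Configurations with the same shape are compared site by site, and $\Sigma_A(\alpha_1,\alpha_2)$ is the set of sites of $A$ at which $\alpha_1$ and $\alpha_2$ differ. Note that if two points agree on $\partial U$, then using the first on $U$ and the second off $U$ gives a point.

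\begin{definition}
The space $\homspace$ has \emph{topological strong spatial mixing (TSSM) with gap $g$} if, for every cylinder set $[\sigma]$, all $\omega_1,\omega_2 \in [\sigma]$ and all finite $A,B$ with $\dist(A,B) \geq g$, some point of $[\sigma]$ agrees with $\omega_1$ on $A$ and with $\omega_2$ on $B$. It is \emph{strongly irreducible with gap $g$} if this holds for $[\sigma] = \homspace$. It is \emph{single-site fillable (SSF)} if, for every site $x$ and $B \subseteq \partial\{x\}$, every homomorphism from the induced subgraph $\board[B]$ to $\const$ extends to $\board[B \cup \{x\}]$.
\end{definition}

\section{Gibbs specifications}
\label{sec:gibbs}

\subsection{Interactions and the Markov property}

An \emph{interaction} is a function $\Phi$ from the vertices and edges of $\const$ to $(-\infty,0]$. Given a finite set of sites $A$ and a point $\omega$, choose a point $\upsilon$ that agrees with $\omega$ off $A$, with probability proportional to
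\[
\exp\Big(-\sum_{x \in A}\Phi(\upsilon(x)) - \sum_{\text{edges } \{x,y\} \text{ meeting } A} \Phi(\{\upsilon(x),\upsilon(y)\})\Big).
\]
The law of $\upsilon|_A$ is denoted by $\pi_A^\omega$, and these laws form the \emph{Gibbs $(\board,\const,\Phi)$-specification}. If $\beta$ has shape $B \subseteq A$, then $\pi_A^\omega(\beta)$ is the probability that $\upsilon|_B = \beta$.

The formula shows that $\pi_A^\omega$ depends on $\omega$ only through $\omega|_{\partial A}$. It also gives the \emph{Markov property}. Let $D \subseteq A$, and let $\eta$ be a configuration with $\pi_A^\omega(\eta) > 0$ whose shape contains $A \cap \partial D$ and is contained in $A \setminus D$. Then, under $\pi_A^\omega$ conditioned on $\eta$, the spins on $D$ have law $\pi_D^\varphi$, where $\varphi$ is any point that extends $\eta$ and agrees with $\omega$ off $A$.

\subsection{Spatial mixing properties}

\begin{definition}
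Let $f(n) \searrow 0$, with $f(\infty) = 0$. A specification has \emph{SSM with decay function $f$} if, for all finite sets $B \subseteq A$, all $\beta \in \cVert^B$ and all points $\omega_1,\omega_2$,
\begin{equation}
\label{eq:mixing}
\left|\pi_A^{\omega_1}(\beta) - \pi_A^{\omega_2}(\beta)\right| \leq |B|\, f(\dist(B,Z)),
\end{equation}
where $Z = \Sigma_{\partial A}(\omega_1,\omega_2)$. It has \emph{WSM with decay function $f$} if the same holds with $Z = \partial A$. Either property is \emph{exponential with decay rate $\gamma$} if one can take $f(n) = Ke^{-\gamma n}$ for some constant $K$.
\end{definition}

Since $f$ is monotone, SSM implies WSM with the same decay function.

\section{Peaks of cylinder sets}
\label{sec:peaks}

Throughout this section, $\cVert = \{1,\dots,q\}$ and $r \geq 0$ is an integer.

\begin{definition}
A point $\theta \in [\sigma]$ is an \emph{$r$-peak} of $[\sigma]$ if, for every $\omega \in [\sigma]$ and every site $x$, there is $\omega' \in [\sigma]$ with
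\[
\omega' \geq \omega, \qquad \omega'(x) = \theta(x), \qquad \omega' = \omega \text{ off } \neig_r(x).
\]
Passing from $\omega$ to $\omega'$ will be called \emph{raising $\omega$ at $x$}.
\end{definition}

Since $x$ is arbitrary, a peak is the greatest element of $[\sigma]$. Thus $\omega \leq \omega' \leq \theta$, and so
\begin{equation}
\label{eq:keep}
\text{raising does not change a site at which the point already agrees with $\theta$.}
\end{equation}
In particular, we can \emph{raise $\omega$ on a finite set $F$}, one site after another. The result agrees with $\theta$ on $F$ and with $\omega$ off $\neig_r(F)$.

\subsection{Peaks and gluing}

\begin{proposition}
\label{prop:glue}
Suppose that $[\sigma]$ has an $r$-peak. If $\omega_1,\omega_2 \in [\sigma]$ and $A,B$ are finite sets with $\dist(A,B) \geq 2r+2$, then some point of $[\sigma]$ agrees with $\omega_1$ on $A$ and with $\omega_2$ on $B$.
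\end{proposition}

\begin{proof}
Let $U = \neig_r(A)$ and raise both points on $\partial U$. Nothing changes on $A \cup B$, which is at distance at least $r+1$ from $\partial U$. The raised points agree on $\partial U$, so we may use the first on $U$ and the second off $U$.
\end{proof}

\subsection{Peaks and spatial mixing}

Suppose now that $\board$ has maximum degree $\Delta < \infty$. For $\lambda > 1$, let $\Phi_\lambda$ vanish on edges and take the value $-u\log\lambda$ at the spin $u$, so that a configuration $\alpha$ has weight $\lambda^{\sum_x \alpha(x)}$. Let $\pi$ be the resulting specification, and put
\[
M = (\Delta+1)^{r+1}, \qquad \varepsilon = Mq^{M+1}/\lambda.
\]
Note that $|\neig_{r+1}(x)| \leq M$ for every site $x$.

\begin{theorem}
\label{thm:induction}
Let $\theta$ be an $r$-peak of $[\sigma]$ and let $Z$ be a set of sites. Call a triple $(A,\omega_1,\omega_2)$ \emph{good} if $A$ is a finite set disjoint from the shape of $\sigma$, and $\omega_1,\omega_2 \in [\sigma]$ agree with $\theta$ on $\partial A \setminus Z$. Then, for every integer $k \geq 0$, every good triple, every $B \subseteq A$ with $\dist(B,Z) > k(r+1)$, and every $\beta \in \cVert^B$,
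\begin{equation}
\label{eq:claim}
\left|\pi_A^{\omega_1}(\beta) - \pi_A^{\omega_2}(\beta)\right| \leq |B|\,\varepsilon^k.
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $k$, for all good triples at once. The bound is trivial if $B = \emptyset$ or $k = 0$, so let $B \neq \emptyset$ and $k \geq 1$. Write $\pi_i = \pi_A^{\omega_i}$.

\medskip
\noindent
{\bf Case 1: $\beta(x) \neq \theta(x)$ for some $x \in B$.} We prove \eqref{eq:claim} with a factor $1/q$ to spare. Let
\[
D = A \cap \neig_r(x), \qquad B' = (B \setminus D) \cup (A \cap \partial D).
\]
Since $\dist(x,Z) > r+1$, the set $\partial D \setminus A$ lies in $\partial A \setminus Z$, so $\omega_1 = \omega_2 = \theta$ there. By the Markov property,
\begin{equation}
\label{eq:expand}
\pi_i(\beta) = \sum_\eta p(\eta)\,\pi_i(\eta), \qquad \text{where } p(\eta) = \pi_D^{\varphi}(\beta|_{B \cap D}).
\end{equation}
Here $\eta$ runs over the configurations on $B'$ that extend $\beta|_{B \setminus D}$ and have positive probability under $\pi_1$ or $\pi_2$, and $\varphi$ is any point of $[\sigma]$ equal to $\eta$ on $A \cap \partial D$ and to $\theta$ on $\partial D \setminus A$. The coefficients $p(\eta)$ do not depend on $i$.

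We claim that $p(\eta) \leq q^{|D|}/\lambda$. Let $\alpha \in \cVert^D$ satisfy $\pi_D^\varphi(\alpha) > 0$ and $\alpha(x) \neq \theta(x)$. Extend $\alpha$ by $\varphi$ to a point of $[\sigma]$, and raise this point at $x$. Nothing changes on $A \cap \partial D$, which is disjoint from $\neig_r(x)$, nor on $\partial D \setminus A$, by \eqref{eq:keep}. So the restriction $\alpha'$ of the raised point to $D$ is again compatible with $\varphi$. As $\alpha' \geq \alpha$ and $\alpha'(x) > \alpha(x)$,
\begin{equation}
\label{eq:gain}
\lambda\,\pi_D^\varphi(\alpha) \leq \pi_D^\varphi(\alpha') \leq 1.
\end{equation}
Summing over $\alpha$ proves the claim.

The sum in \eqref{eq:expand} has at most $q^{|\partial D|}$ terms, and $|D| + |\partial D| \leq M$. Also, $|B'| \leq |B| - 1 + M \leq M|B|$, and $\dist(B',Z) > (k-1)(r+1)$ because $B' \subseteq \neig_{r+1}(B)$. The induction hypothesis, applied to each $\eta$, gives
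\[
|\pi_1(\beta) - \pi_2(\beta)| \leq \frac{q^M}{\lambda}\, M|B|\,\varepsilon^{k-1} = \frac{|B|\,\varepsilon^k}{q}.
\]

\medskip
\noindent
{\bf Case 2: $\beta = \theta|_B$.} Raise $\omega_1$ and $\omega_2$ on $B$. Nothing changes on $Z$, which is too far from $B$, nor on $\partial A \setminus Z$, by \eqref{eq:keep}. Hence $\pi_1$ and $\pi_2$ are unaffected, and we may assume that $\omega_1 = \omega_2 = \theta$ on $B$. Write $B = \{x_1,\dots,x_m\}$ and $A_j = A \setminus \{x_1,\dots,x_{j-1}\}$. Each triple $(A_j,\omega_1,\omega_2)$ is good, since $\partial A_j \subseteq \partial A \cup B$. By the chain rule and the Markov property,
\[
\pi_i(\beta) = \prod_{j=1}^m a_{ij}, \qquad \text{where } a_{ij} = \pi_{A_j}^{\omega_i}\big(\theta|_{\{x_j\}}\big).
\]
Now $1 - a_{ij}$ is the sum of the probabilities of the other $q-1$ spins at $x_j$, and Case 1 applies to each of them. Thus $|a_{1j} - a_{2j}| \leq \varepsilon^k$. All the factors lie in $[0,1]$, so the two products differ by at most $m\varepsilon^k$.
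\end{proof}

\begin{corollary}
\label{cor:mixing}
Let $\gamma > 0$ and $\lambda \geq Mq^{M+1}e^{\gamma(r+1)}$.
\begin{enumerate}
\item If $\homspace$ has an $r$-peak, then $\pi$ has exponential WSM with decay rate $\gamma$.
\item If every nonempty cylinder set has an $r$-peak, then $\pi$ has exponential SSM with decay rate $\gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $A$ be finite and let $\omega_1,\omega_2$ be points. For (1), take $Z = \partial A$, and for (2), take $Z = \Sigma_{\partial A}(\omega_1,\omega_2)$. In both cases let $\sigma = \omega_1|_{\partial A \setminus Z}$. Then $[\sigma]$ has an $r$-peak and $(A,\omega_1,\omega_2)$ is good. If $B$ or $Z$ is empty, the left side of \eqref{eq:mixing} vanishes. Otherwise put $n = \dist(B,Z) \geq 1$ and apply Theorem \ref{thm:induction} with $k = \lceil n/(r+1) \rceil - 1$. As $\varepsilon \leq e^{-\gamma(r+1)}$, we obtain \eqref{eq:mixing} with $f(n) = e^{\gamma(r+1)}e^{-\gamma n}$.
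\end{proof}

\begin{remark}
\label{rem:weights}
The form of the interaction was used only in \eqref{eq:gain}. When $\theta \equiv q$, that inequality also holds if the spin $q$ has weight $\lambda$ and all other spins have weight $1$. This is the interaction chosen for dismantlable graphs in \cite[Proposition 4.9]{BP}, so the proof covers it as well.
\end{remark}

\section{The unique maximal configuration property}
\label{sec:umc}

\begin{definition}[{\cite{BP}}]
The space $\homspace$ has the \emph{UMC property with distance $g$} if, for some linear order on $\cVert$,
\begin{enumerate}
\item[(M1)] every nonempty cylinder set $[\alpha]$ has a greatest element $\omega_\alpha$, and
\item[(M2)] if $\alpha_1,\alpha_2$ have the same finite shape $A$ and nonempty cylinder sets, then $\omega_{\alpha_1} = \omega_{\alpha_2}$ off $\neig_g(\Sigma_A(\alpha_1,\alpha_2))$.
\end{enumerate}
\end{definition}

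\begin{proposition}
\label{prop:umc}
A linear order on $\cVert$ satisfies {\rm (M1)} and {\rm (M2)} if and only if every nonempty cylinder set has a $g$-peak for that order.
\end{proposition}

\begin{proof}
Assume (M1) and (M2). Let $\sigma$ have shape $S$, let $\omega \in [\sigma]$, and let $x$ be a site. Put $U = \neig_g(x)$, and let $\alpha_1$ and $\alpha_2$ be the restrictions of $\omega$ and $\omega_\sigma$ to $S \cup \partial U$. They differ only at distance $g+1$ from $x$, and $\omega_{\alpha_2} = \omega_\sigma$. So (M2) gives $\omega_{\alpha_1}(x) = \omega_\sigma(x)$. Since $\omega_{\alpha_1} \geq \omega$, with equality on $S \cup \partial U$, we may take $\omega'$ to be $\omega_{\alpha_1}$ on $U$ and $\omega$ off $U$. Thus $\omega_\sigma$ is a $g$-peak.

Conversely, peaks are greatest elements, which gives (M1). For (M2), put $\Sigma = \Sigma_A(\alpha_1,\alpha_2)$ and $\sigma = \alpha_1|_{A \setminus \Sigma}$, and let $x \notin \neig_g(\Sigma)$. Raise $\omega_{\alpha_i}$ at $x$, as a point of $[\sigma]$. This does not touch $\Sigma$, so the result lies in $[\alpha_i]$, and by maximality it equals $\omega_{\alpha_i}$. Hence $\omega_{\alpha_1}(x) = \omega_\sigma(x) = \omega_{\alpha_2}(x)$.
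\end{proof}

\section{Dismantlable and chordal/tree decomposable graphs}
\label{sec:graphs}

\subsection{Dismantlable graphs}

Both propositions of this subsection are essentially due to Brightwell and Winkler (see \cite[Lemma 5.2 and Theorem 4.1]{BW}). We include their short proofs.

\begin{proposition}
\label{prop:dism}
Let $\const$ be dismantlable, with its spins numbered in the order of their removal and $q$ the one that remains. Then, for every board $\board$, the constant map $\theta \equiv q$ is a $(q-2)$-peak of $\homspace$.
\end{proposition}

\begin{proof}
The folds send an edge of $\const$ to a loop at $q$, so $\theta$ is a point. Let $\omega$ be a point with $\omega(x) < q$. Starting at $x$, move to an adjacent site with smaller spin for as long as possible. After at most $q-2$ steps we reach a site $y$, with spin $u < q$, all of whose neighbours have spin at least $u$. The spin $w > u$ onto which $u$ was folded is adjacent to all of those spins, so we may change $\omega(y)$ to $w$. Repeat this while $\omega(x) < q$. Each change increases the sum of the spins on the finite set $\neig_{q-2}(x)$, so the process ends.
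\end{proof}

\begin{proposition}
\label{prop:converse}
Suppose that $\const$ is not dismantlable, and let $\board$ be the rooted tree in which every site has $q$ children. Then $\homspace$ is not strongly irreducible, and no Gibbs $(\board,\const,\Phi)$-specification has WSM.
\end{proposition}

\begin{proof}
Fold $\const$ until no fold is possible. This gives a homomorphism $\rho$ from $\const$ onto an induced subgraph $\const'$ with at least two vertices, and $\rho$ fixes $\const'$. Within $\const'$, no vertex has its neighbourhood contained in that of another; in particular, no neighbourhood is empty. For $u$ in $\const'$, build a point $\omega_u$ by giving the root the spin $u$, and mapping the children of each site with spin $a$ \emph{onto} the neighbourhood of $a$ in $\const'$.

A homomorphism to $\const'$ that agrees with $\omega_u$ on the children of a site must agree with it at that site. So if a point $\omega$ agrees with $\omega_u$ on level $n \geq 1$, then $\rho \circ \omega$ takes the value $u$ at the root. Let $v \neq u$ be another vertex of $\const'$. For every $n$, no point agrees with $\omega_v$ at the root and with $\omega_u$ on level $n$, so strong irreducibility fails. If $A$ consists of the levels $0,\dots,n-1$, then the spin of the root lies in $\rho^{-1}(u)$ with probability $1$ under $\pi_A^{\omega_u}$ and with probability $0$ under $\pi_A^{\omega_v}$. WSM would give $1 \leq qf(n)$ for all $n$, which is impossible.
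\end{proof}

\subsection{Chordal/tree decompositions}

A finite simple graph is \emph{chordal} if it has no induced cycle of length at least four. Equivalently \cite{FG}, it has a \emph{perfect elimination ordering}: a linear order in which the larger neighbours of each vertex are pairwise adjacent.

\begin{definition}[{\cite{BP}}]
\label{def:ct}
The graph $\const$ is \emph{chordal/tree decomposable} if $\cVert = \rC \sqcup \rT \sqcup \rJ$, with $\rT = \bigsqcup_j \rT_j$ and $\rJ = \bigsqcup_k \rJ_k$, where:
\begin{enumerate}
\item $\rC$ induces a nonempty connected chordal graph with a loop added at every vertex;
\item each $\rT_j$ induces a tree without loops, joined to the rest of $\const$ by a single edge, which goes from its \emph{root} to a vertex of $\rC$;
\item each $\rJ_k$ induces a connected graph, some $c_k \in \rC$ is adjacent to all of $\rJ_k$, and no other edges leave $\rJ_k$.
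\end{enumerate}
\end{definition}

\begin{remark}
\label{rem:def}
The connectedness of $\rC$ and the last clause of (3) are tacit in the definition in \cite{BP}. Both are used in the proof there (Cases 1.c and 1.a of Lemma 6.7), and neither can be omitted; see Example \ref{ex:def}.
\end{remark}

Regard the neighbour in $\rC$ of each root as its parent, so that every vertex of $\rT$ has a parent. Order the spins by listing first $\rJ$, then $\rT$ with every vertex before its parent, and finally $\rC$ in a perfect elimination ordering. Put $\neig^+(u) = \{a \in \neig(u) : a \geq u\}$. For $u \in \rT$, this set consists of the parent of $u$. For $u \in \rC$, any two of its elements, equal or not, are adjacent.

\begin{lemma}
\label{lem:order}
For all spins $u < v$, there is a spin $w > u$ such that
\[
\neig^+(u) \cup \big(\neig(u) \cap \neig(v)\big) \subseteq \neig(w).
\]
\end{lemma}

\begin{proof}
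If $u \in \rJ_k$, take $w = c_k$. So assume that $u \notin \rJ$, and hence $v \notin \rJ$.

Suppose that $u$ and $v$ have a common neighbour $a < u$. A vertex of $\rJ \cup \rT$ has only one larger neighbour outside $\rJ$, so $a \in \rC$. Then $u$ and $v$ are adjacent vertices of $\rC$, and $w = v$ works.

Otherwise, we only need $\neig^+(u) \subseteq \neig(w)$. If $u \in \rT$ has parent $p$, let $w$ be the parent of $p$ when $p \in \rT$, and $p$ itself when $p \in \rC$. If $u \in \rC$, any neighbour $w > u$ works. To find one, take a shortest path from $u$ to $v$ in $\rC$. Its smallest vertex is not an interior one, since the two vertices next to it would be adjacent. So the smallest vertex is $u$, and we take $w$ to be the next one.
\end{proof}

In the language of \cite{BBDL}, the lemma is a rule for dismantling $\const^2$ to its diagonal, by folding $(u,v)$ onto $(w,v)$.

\begin{proposition}
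\label{prop:ct}
If $\const$ is chordal/tree decomposable then, for every board $\board$, every nonempty cylinder set $[\sigma]$ has a $(q-2)$-peak.
\end{proposition}

\begin{proof}
Enumerate the sites as $x_1,x_2,\dots$, and let $\theta$ maximize $\sum_j 2^{-j}\theta(x_j)$ over the compact set $[\sigma]$. Let $\omega \in [\sigma]$ with $\omega(x) \neq \theta(x)$. Starting at $x$, move to an adjacent site where $\omega$ and $\theta$ differ and $\min(\omega,\theta)$ is smaller, for as long as possible. After at most $q-2$ steps we stop at a site $y$, which is outside the shape of $\sigma$ because $\omega(y) \neq \theta(y)$. Let $u < v$ be the two spins at $y$, and let $\varphi \in \{\omega,\theta\}$ be the point with $\varphi(y) = u$.

Consider a neighbour $z$ of $y$. If $\omega(z) = \theta(z)$, then $\varphi(z) \in \neig(u) \cap \neig(v)$. If not, then $\varphi(z) \in \neig^+(u)$, since we stopped at $y$. By Lemma \ref{lem:order}, we can therefore increase $\varphi(y)$ and still have a point of $[\sigma]$. The choice of $\theta$ forces $\varphi = \omega$. So $\omega$ can be increased within $\neig_{q-2}(x)$ whenever $\omega(x) \neq \theta(x)$, and finitely many such steps lead to $\omega(x) = \theta(x)$.
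\end{proof}

\section{Summary of implications}
\label{sec:summary}

The following is \cite[Theorem 7.1]{BP}, with explicit constants and with the converse to its WSM statement.

\begin{theorem}
\label{thm:main}
Let $\const$ be a constraint graph with $q$ vertices.
\begin{enumerate}
\item With $\board$ ranging over all boards,
\begin{align*}
\const \text{ has a safe symbol}
& \iff \text{every } \homspace \text{ is SSF} \\
& \implies \const \text{ is chordal/tree decomposable} \\
& \implies \text{every } \homspace \text{ has UMC with distance } q-2 \\
& \implies \text{every } \homspace \text{ has TSSM} \\
& \implies \text{every } \homspace \text{ is strongly irreducible} \\
& \iff \const \text{ is dismantlable}.
\end{align*}
For dismantlable $\const$, strong irreducibility holds with gap $2q-2$.
\item On any fixed board, the UMC property with distance $g$ implies TSSM with gap $2g+2$, and TSSM implies strong irreducibility with the same gap.
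\item Let $\board$ have maximum degree $\Delta < \infty$ and let $\gamma > 0$. If $\homspace$ has the UMC property with distance $g$, then the Gibbs $(\board,\const,\Phi_\lambda)$-specification has exponential SSM, and hence exponential WSM, with decay rate $\gamma$ for all $\lambda \geq \lambda_0(\gamma,q,\Delta,g)$. If $\const$ is dismantlable, then it has exponential WSM with decay rate $\gamma$ for all $\lambda \geq \lambda_0(\gamma,q,\Delta,q-2)$. Here $\Phi_\lambda$ is defined by the UMC order or by the dismantling order, respectively.
\item If every board of bounded degree admits a specification with WSM, then $\const$ is dismantlable.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) follows from Propositions \ref{prop:umc} and \ref{prop:glue} and the definitions. Part (3) is Corollary \ref{cor:mixing}, whose hypotheses are supplied by Propositions \ref{prop:umc} and \ref{prop:dism}. Part (4) is contained in Proposition \ref{prop:converse}.

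We turn to (1). A safe symbol fills any site. Conversely, apply SSF to a star whose $q$ leaves carry all $q$ spins; the spin at the centre is then safe. A safe symbol $s$ gives a decomposition with $\rC = \{s\}$, $\rT = \emptyset$, and the components of $\const - s$ as the sets $\rJ_k$. The next implication follows from Propositions \ref{prop:ct} and \ref{prop:umc}, and the two after it from (2). The last equivalence and the gap $2q-2$ come from Propositions \ref{prop:dism}, \ref{prop:glue} and \ref{prop:converse}.
\end{proof}

\section{Examples}
\label{sec:examples}

For dismantlable graphs, WSM cannot be replaced by SSM in Theorem \ref{thm:main}. For completeness, we give the example of \cite[Proposition 9.2]{BP} in coordinates.

\begin{proposition}
There is a dismantlable graph $\const$ such that $\Hom(\Z^2,\const)$ does not have TSSM and no Gibbs $(\Z^2,\const,\Phi)$-specification has SSM.
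\end{proposition}

\begin{proof}
Let $\const$ be the $4$-cycle with consecutive vertices $a,b,d,c$ and loops at $a$, $b$ and $c$. Folding $d$, $b$ and $c$ in turn onto $a$ dismantles it. Consider the infinite path $P = \{(i,j) : j-i \in \{0,1\}\}$ and its boundary $W = \{(i,j) : j-i \in \{-1,2\}\}$. Give $(i,j) \in W$ the spin $a$ if $i$ is even and $d$ if $i$ is odd. No two sites of $W$ are adjacent, so filling all other sites with $b$, or all with $c$, yields points $\omega_b$ and $\omega_c$.

Let $A = P \cap \neig_n(0)$, and fix these spins on $W \cap \partial A$. Every site of $A$ then has one neighbour with spin $a$ and one with spin $d$, so its own spin is $b$ or $c$. As $b$ and $c$ are not adjacent, the spin is constant along $A$. The rest of $\partial A$ consists of two sites at distance $n+1$ from the origin, and the spin $c$ at these sites is incompatible with the spin $b$ at the origin, and vice versa. Since $n$ is arbitrary, TSSM fails. Also, for any $\Phi$, the origin has spin $b$ with probability $1$ under $\pi_A^{\omega_b}$ and with probability $0$ under $\pi_A^{\omega_c}$. SSM would give $f(n+1) \geq 1$ for all $n$.
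\end{proof}

\begin{example}
The gap $2g+2$ in Theorem \ref{thm:main} cannot in general be lowered to the value $2g+1$ printed in \cite[Proposition 5.1]{BP}. Let $\const$ be the hard-core graph, with edges $\{1,2\}$ and $\{2,2\}$. The spin $2$ is safe, so the UMC property holds with distance $0$. TSSM with gap $1$ fails, since adjacent sites cannot both have spin $1$.
\end{example}

\begin{example}
\label{ex:def}
Both conditions mentioned in Remark \ref{rem:def} are needed. Without the first, Definition \ref{def:ct} would admit the graph with two nonadjacent looped vertices. Without the second, we could let $\rC$ be a path $v_0v_1v_2v_3$ with all loops and $\rJ_1$ an edge $\{u,u'\}$ with both ends adjacent to $v_0$, and add the edge $\{u,v_3\}$; folding $u'$ onto $v_0$ leaves a $5$-cycle with four loops. In each case we arrive at a graph with more than one vertex and no fold. By the proof of Proposition \ref{prop:converse}, even strong irreducibility then fails on a tree.
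\end{example}

\end{document}
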